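# Bicritical and Multicritical Behavior of Period Doublings in Chains of Unidirectionally Coupled Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bicritical fixed point of two unidirectionally coupled period-doubling maps has been known only from numerical work and truncations. We prove that such a fixed point exists, has exactly two relevant eigenvalues, and governs the scaling at a bicritical point, when the drive is the quadratic map and the response has an extremum of order close to one. We then determine how far along a chain this behavior can be repeated. A fixed point with $N$ coupled critical subsystems must satisfy $N<1/d+1/2$, where $d$ is the Hausdorff dimension of the attractor of the first subsystem. Thus three quadratic maps have no such fixed point. The bound is asymptotically sharp, including the constant $1/2$, as the common order of the maps tends to one. Existence for a pair in which the response is also quadratic is not proved here.

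## I. INTRODUCTION

The basic example of a period-doubling route to chaos is the one-dimensional (1D) map
$$x_{t+1}=1-Ax_t^2, \tag{1}$$
whose doublings accumulate at $A_c=1.401155\ldots$. Feigenbaum [1] explained the scaling at $A_c$ by a fixed point of a renormalization group (RG) transformation. This picture was proved by Collet, Eckmann and Lanford [2] for an extremum of order $1+\epsilon$, and by Lanford [3] for a quadratic one. Sullivan [4] and McMullen [5] proved global convergence.

We let the map (1) drive a second map,
$$x_{t+1}=1-Ax_t^2,\qquad y_{t+1}=1-B|y_t|^z-Cx_t^2 . \tag{2}$$
For $z=2$, Bezruchko *et al.* [6] observed new scaling at a bicritical point $(A_c,B_c)$, where both subsystems reach the onset of chaos. Kuznetsov, Kuznetsov and Sataev solved the RG equation numerically [7], and also studied forcing by a general self-similar signal [8]. Kim [9] used a truncation and an eigenvalue-matching method. He found a fixed point with two relevant eigenvalues, and the response factors $\alpha_2\simeq-1.5053$ and $\delta_2\simeq2.3927$.

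These results come without error bounds. Computer-assisted existence proofs are now available for two other types of two-dimensional criticality, FS [10] and C [11]. We know of no existence proof for a bicritical fixed point of any order.

Here we prove existence, hyperbolicity and scaling for the model (2) when $z$ is close to one. The idea of perturbing from order one is taken from Ref. [2], but the drive remains quadratic and the coupling need not be small. We also study the chains
$$x_{j,t+1}=1-A_j|x_{j,t}|^{z_j}-C_j|x_{j-1,t}|^{z_{j-1}},\qquad j=1,\dots,N, \tag{3}$$
where $A_j,C_j>0$ and the coupling term is absent for $j=1$. One might expect a new critical behavior for every $N$. We show that the hierarchy is finite, and that with a quadratic drive it ends at the bicritical case.

Section II defines the RG transformation and states the results. Section III proves them by three methods, and Sec. IV is a summary.

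## II. SCALING BEHAVIOR NEAR THE BICRITICAL AND MULTICRITICAL POINTS

Fix orders $z_j>1$ and put $X_j=|x_j|^{z_j}$, $Q=[0,1]^N$ and $\mathbf 1=(1,\dots,1)$. A *chain* is a map $x\mapsto\Psi(X)$ such that $\Psi(0)=\mathbf 1$ and $\Psi_j$ depends only on $X_1,\dots,X_j$. Define
$$\lambda_j=-\Psi_j(\mathbf 1),\quad \Lambda=\mathrm{diag}(\lambda_j),\quad E=\mathrm{diag}(\lambda_j^{z_j}),\quad O_j(X)=\Psi_j(EX)^{z_j}.$$
The chain is *renormalizable* if $0<\lambda_j<1$ and $0<\Psi_j(EX)\le1$ on $Q$. Then $E$ and $O$ map $Q$ into itself. Iterating twice and rescaling $x_j$ by $\alpha_j=-1/\lambda_j$ gives
$$\mathcal R\Psi=-\Lambda^{-1}\Psi\circ O . \tag{4}$$
This is the transformation of Refs. [7,9]. An eigenvalue of its linearization is *relevant* if its modulus is at least one.

A chain is *regular* if it is $C^3$ on $Q$ and satisfies there
$$\partial_j\Psi_j<0,\qquad k_j:=\frac{\partial_{j-1}\Psi_j}{\partial_j\Psi_j}>0\ \ (j\ge2),\qquad \sigma\ge0 . \tag{5}$$
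Here $-\sigma$ is the Schwarzian derivative of $\Psi_N$ with respect to $X_N$. The models (2) and (3) are regular, and $\mathcal R$ preserves regularity. The first condition excludes a subsystem that merely copies its drive, and the second excludes uncoupled subsystems. A regular fixed point is *bicritical* for $N=2$ and *multicritical* for larger $N$.

We use the following published facts about the quadratic case $N=1$, $z_1=2$.

* **(F1)** There is an analytic fixed point $G$, with $\lambda=-G(1)=0.3995\ldots$. On a Banach space of analytic functions, $D\mathcal R(G)$ is compact and its only relevant eigenvalue is the simple eigenvalue $\delta_1=4.669\ldots$ [3].
* **(F2)** The map (1) is infinitely renormalizable under doubling only at $A=A_c$. The functions $G_n=\mathcal R^n(1-A_cX)$ converge to $G$ exponentially fast on a complex neighborhood of $[0,1]$ [4,5].
* **(F3)** The attractor of $x\mapsto G(x^2)$, that is, the closure of the orbit of $0$, has Hausdorff dimension between $0.53$ and $0.54$ [12].
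* **(F4)** With $E$ and $O$ formed from $G$, let
$$\mathcal Lv=\lambda^2\,v\circ E+|O'|\,v\circ O . \tag{6}$$
On bounded holomorphic functions in a thin neighborhood of $[0,1]$, this operator has a simple eigenvalue $\mu_*>0$ with a positive eigenfunction. The rest of its spectrum lies in a smaller disc. This is Ruelle's theorem [13].

**Theorem 1.** *There is $z_0>1$ such that the following holds for the orders $(2,z)$ with $1<z<z_0$.*

*(a) $\mathcal R$ has an analytic bicritical fixed point $(G,\psi_z)$. Its factor $\alpha_2$ is analytic in $z$ and tends to $-1/\mu_*$ as $z\to1$, where $0.55<\mu_*<0.67$.*

*(b) On a Banach space of analytic chains, this fixed point is hyperbolic with exactly two relevant eigenvalues. One is $\delta_1$. The other, $\delta_2$, is analytic in $z$ and tends to $2$ as $z\to1$.*

*(c) Let $0<C\le0.8$, and let $z$ be close enough to one, depending on $C$. There is $B_c$ near $1$ such that the renormalizations of (2) at $(A_c,B_c)$ converge exponentially to $(G,\psi_z)$. On the orbit of the origin, $\alpha_2^{\,n}y_{2^n}$ has a nonzero limit. For large $n$ there are orbits of period $2^n$ whose response multipliers $m_n(B)$, at $A=A_c$, satisfy*
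$$m_n(B_c)\to m^*,\qquad \frac{m_{n+1}'(B_c)}{m_n'(B_c)}\to\delta_2, \tag{7}$$
*with $m^*$ independent of $C$.*

The range of $C$ includes the value $0.45$ used in Ref. [9], and (7) is the slope ratio underlying the eigenvalue-matching method. The scaling differs from that of an uncoupled map of order $z$, for which $|\alpha|\to\infty$ as $z\to1$ [2].

The next theorem holds for all orders.

**Theorem 2.** *(a) Let $\Psi$ be a regular fixed point of length $N\ge2$, and let $d$ be the Hausdorff dimension of the attractor of its first subsystem. Then*
$$N<\frac1d+\frac12 . \tag{8}$$

*(b) Suppose that the chain (3), with $N=3$, $z_1=2$ and $A_1=A_c$, is infinitely renormalizable. Then the coupling ratios of its $n$th renormalization satisfy $\max_Q k_2^{(n)}k_3^{(n)}\to\infty$ exponentially fast. In particular, no subsequence of the renormalizations converges in $C^1$ to a regular chain.*

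By (F3), the right side of (8) is below $2.4$ when the first subsystem is $G$. Together, Theorems 1 and 2 show that the longest regular fixed point driven by $G$, over all orders of the responses, has length exactly two. Part (b) also excludes cycles and other compact invariant sets of regular chains as scaling limits of three quadratic maps.

Finally, let all orders equal $1+\epsilon$. Define $\tau$ and $L$ by
$$\tau=\epsilon L,\qquad L=\log(1/\tau),$$
so that $L\sim\log(1/\epsilon)$ as $\epsilon\to0$.

**Theorem 3.** *Fix $\eta>0$. For all small $\epsilon>0$ there is a 1D fixed point, with $1/d=\log_2(1/\tau)+O(1/L)$, that is the first subsystem of a regular analytic fixed point of every length*
$$N\le\frac1d+\frac12-\eta .$$
*The latter is hyperbolic with exactly $N$ relevant eigenvalues, counted with multiplicity. Uniformly in $j\le N$,*
$$\lambda_j=2^{j-1}\tau\,[1+O(1/L)],\qquad \delta_j=2+O(1/L). \tag{9}$$

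For small $\epsilon$, the maximal length over this drive is therefore exactly $\lfloor 1/d+1/2\rfloor$, unless the fractional part of $1/d+1/2$ is less than $\eta$.

## III. RENORMALIZATION GROUP ANALYSIS

We begin with three identities. Put $e_j=\lambda_j^{z_j}$ and $o_j=-\partial_jO_j$, and mark the quantities of $\mathcal R\Psi$ with a tilde. If $\partial_j\Psi_j<0$, then $o_j>0$ and
$$\partial_{j-1}O_j=-o_j\,\frac{e_{j-1}}{e_j}\,k_j\circ E .$$
The chain rule and the composition rule for the Schwarzian derivative give
$$\lambda_j\,\partial_j\tilde\Psi_j=o_j\,(\partial_j\Psi_j)\circ O, \tag{10}$$
$$\tilde k_j=\frac{e_{j-1}}{e_j}\,k_j\circ E+\frac{o_{j-1}}{o_j}\,k_j\circ O, \tag{11}$$
$$\tilde\sigma=e_N^2\,\sigma\circ E+o_N^2\,\sigma\circ O+\frac{z_N^2-1}{2z_N^2}\Big(\frac{o_N}{O_N}\Big)^2 . \tag{12}$$
Hence $\mathcal R$ preserves regularity. Evaluating (12) at a minimum of $\sigma$ also shows that
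$$\text{a fixed point with } e_N^2+o_N^2<1 \text{ on } Q \text{ has } \sigma>0. \tag{13}$$

Below, $K$ denotes a positive constant that may change from line to line.

### A. Transfer-Operator Method

We prove Theorem 1 by solving the problem at $z=1$ and then perturbing.

**Bounds on the drive.** Write $\nu_f=-f''/f'$. Call a function $f$ with nonvanishing derivative *mild* if $0\le\nu_f\le1/2$ on $[0,1]$. Then $|f'|$ is nonincreasing and
$$|f(1)-f(0)|\le|f'(0)|\le1.271\,|f(1)-f(0)|, \tag{14}$$
because $\tfrac12/(1-e^{-1/2})<1.271$.

**Lemma.** *Every $G_n$ is mild, and $\ell_n:=-G_n(1)\le0.426$.*

*Proof.* Let $f$ be mild with nonpositive Schwarzian derivative, $f(0)=1$, and $f(1)=-\ell$, where $0<\ell\le0.426$. By (14), $|f'|<2$ and $\ell^2|f'|<1/3$. Hence $f\circ E>2/3$, so $f$ is renormalizable, and
$$a:=\ell^2\,|f'\circ E|/(f\circ E)<1/2 .$$
Also $|f'\circ E|\ge(1+\ell)e^{-\ell^2/2}\ge1$. For $O=(f\circ E)^2$ we obtain
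$$\tfrac43\ell^2\le|O'|\le\min\big(2a,\,4\ell^2,\,\tfrac23\big),\qquad \nu_O=a+\ell^2\nu_f\circ E, \tag{15}$$
and therefore
$$\nu_{\mathcal Rf}=a+\ell^2\nu_f\circ E-|O'|\,\nu_f\circ O .$$
This is nonnegative because $|O'|\le2a$.

The Schwarzian condition gives $\nu_f'\ge-\nu_f^2/2\ge-\nu_f/4$. Since $EX<O(X)$, it follows that $\nu_f\circ O\ge\frac34\nu_f\circ E$. By (15), $\nu_{\mathcal Rf}\le a$. Thus $\mathcal Rf$ is mild, and its Schwarzian derivative is nonpositive by (12).

The new scale is $\tilde\ell=f(O(1))/\ell$. As $\ell\to0$ we have $O(1)=1+O(\ell^2)$, so $\tilde\ell\to-1$. For the other end of the range, put $u=1-f(\ell^2)$, so that $O(1)=(1-u)^2>\ell^2$. Concavity of $1-f$ gives
$$\ell\tilde\ell\ \ge\ 1-\frac{u(1-u)^2}{\ell^2}\ \ge\ 1-\frac{4}{27\ell^2}.$$
At $\ell=0.426$ the right side exceeds $0.183>\ell^2$, so $\tilde\ell>0.426$.

Start with $A\in[1,1.426]$. By continuity we can choose compact parameter intervals, each interior to the previous one, on which the $n$th scale runs from $0$ to $0.426$ and takes these two values only at the ends. A point of their intersection is infinitely renormalizable and satisfies the claimed bounds. By (F2), it is $A_c$. ∎

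The limit $G$ is also mild. By (10),
$$\mathcal L|G'|=\lambda|G'|+\lambda^2|G'\circ E| .$$
Positivity of $\mathcal L$ then gives
$$0.55<\lambda+\lambda^2\le\mu_*\le\lambda+\lambda^2e^{1/2}<0.67 . \tag{16}$$

**The solution at $z=1$.** Write $(X,Y)$ for $(X_1,X_2)$, and consider the responses $\psi=1-bY-c(X)$ with $c(0)=0$. Their scale is $\mu=b-1+c(1)$. At $z=1$, Eq. (4) preserves this form:
$$\tilde b=b^2,\qquad \tilde c=\mu^{-1}\,[\,b\,c\circ E_1+c(1)-c\circ O_1\,]. \tag{17}$$
Take $B=1$ in (2), so that $b=1$ and $c_0=CX$. Then
$$c_{n+1}'=\mathcal L_nc_n'/\mu_n,\qquad \mu_n=c_n(1),$$
where $\mathcal L_n$ is the operator (6) formed from $G_n$.

Every $c_n$ is increasing and mild. Indeed, if $c_n$ is, then $\nu_{c_{n+1}}$ is a weighted mean of
$$\ell_n^2\,\nu_{c_n}\circ E_1\qquad\text{and}\qquad \nu_{O_1}-|O_1'|\,\nu_{c_n}\circ O_1 .$$
By (15), these lie in $[0,\ell_n^2/2]$ and $[0,a+\ell_n^2/2]$, respectively. The weight of the second is at most $4/5$, since $|O_1'|\le4\ell_n^2$ and $c_n'$ is nonincreasing. Hence $0\le\nu_{c_{n+1}}\le0.091+0.4<1/2$.

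Now (14), the concavity of $c_n$, and $O_1(1)>4/9$ give
$$c_n(\ell_n^2)\le0.231\,\mu_n,\qquad \mu_{n+1}\le0.231+\tfrac59<0.8 .$$
Since $\mu_0=C\le0.8$, for every $n$ we have
$$\psi_n\circ E\ \ge\ 1-\mu_n-c_n(\ell_n^2)\ \ge\ 1-0.8\times1.231\ >\ 0.01 . \tag{18}$$
Thus the pair is infinitely renormalizable.

Let $v_*$ be the eigenfunction in (F4), normalized by $\int_0^1v_*=\mu_*$, and let $w_n=\mathcal L_{n-1}\cdots\mathcal L_01$. The powers of $\mathcal L/\mu_*$ converge, and $\sum_n\|\mathcal L_n-\mathcal L\|<\infty$ by (F2). Hence $\mu_*^{-n}w_n$ converges to a multiple of $v_*$. This multiple is positive, because the $\mathcal L_n$ are positive operators and $\mathcal L_nv_*\ge(1-K\theta^n)\mu_*v_*$ for some $\theta<1$.

It follows that $c_n'=w_n/\int_0^1w_{n-1}\to v_*$. The responses therefore converge to the fixed point
$$\psi_*=1-Y-c_*(X),\qquad c_*(X)=\int_0^Xv_* ,$$
which also satisfies (18).

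**The spectrum at $z=1$.** Let $\Omega$ be the product of the complex $r_1$- and $r_2$-neighborhoods of $[0,1]$, with $r_1\ll r_2\ll1$. Along the above orbit and at its limit, $|O_1'|\le2/3$, $\mu_n\le0.8$, and $c_n'$ is uniformly bounded. So $E$ and $O$ map $\Omega$ into a fixed compact subset of $\Omega$, and $\mathrm{Re}\,(\psi\circ E)$ is bounded below by a positive constant.

Consequently the response component of $\mathcal R$ is analytic in $(\psi,z)$ near this orbit, on the space of bounded holomorphic functions on $\Omega$ with $\psi(0)=1$. Its derivative in $\psi$ is compact. At $\psi_*$, with drive $G$ and $z=1$, this derivative is
$$Ju=\mu_*^{-1}\big[\,u\circ E-u\circ O+u(1,1)(1-c_*)\,\big],\qquad u(0)=0, \tag{19}$$
where $E(X,Y)=(\lambda^2X,\mu_*Y)$ and $O_2=1-\mu_*Y-c_*(\lambda^2X)$.

Let $V$ be the finite-dimensional spectral subspace of the relevant eigenvalues of $J$. A linear map that intertwines $J|_V$ with an operator of spectral radius less than one must vanish. We apply this observation four times.

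1. The function $w=\partial_Y^3u$ is sent to $\mu_*^2(w\circ E+w\circ O)$. Since $2\mu_*^2<1$ by (16), every $u\in V$ has the form $u_0(X)+u_1(X)Y+u_2(X)Y^2$.
2. The coefficient $u_2$ is sent to $\mu_*(u_2\circ E_1-u_2\circ O_1)$, so $u_2'$ is sent to $\mu_*\mathcal Lu_2'$. Hence $u_2$ is constant. Constants are sent to zero, so $u_2=0$.
3. The coefficient $u_1$ is then sent to $u_1\circ E_1+u_1\circ O_1$. The induced operator on $u_1'$ is dominated in modulus by $\mathcal L$ on $[0,1]$. Hence $u_1$ is constant, and $J$ doubles it.
4. On functions of $X$ alone, $J$ annihilates $c_*$. Modulo $c_*$, it acts on derivatives as $\mathcal L/\mu_*$ acts modulo $v_*$. By (F4), its spectral radius on these functions is less than one.

Thus $\dim V\le1$. By item 4, the equation $(2-J)u_0=JY-2Y$ has a solution $u_0(X)$. The only relevant eigenvalue is therefore the simple eigenvalue $2$, with eigenvector $u_*=Y+u_0(X)$.

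**Passage to $z>1$.** Since $I-J$ is invertible, the implicit function theorem gives a fixed point $\psi_z$, analytic in $z$. The eigenvalue $2$ continues to a simple eigenvalue $\delta_2(z)$, and the remaining spectrum stays in a disc of radius less than one.

For $z$ near one, both partial derivatives of $\psi_z$ are negative on $Q$ and $\psi_z\circ E>0$. Moreover $e_2^2+o_2^2$ is close to $2\mu_*^2<1$. By (13), the fixed point is regular. The full linearization is block triangular, and its other diagonal block is described by (F1). This proves (a) and (b).

For (c), we apply the stable manifold theorem, adjoining the sequence $(G_{n+i}-G)_{i\ge0}$ as an additional coordinate. By (F2) this sequence lies in a space with an exponentially weighted norm, on which the shift is a contraction. For a large fixed $n_0$ we obtain a hypersurface $W_z$ of responses at step $n_0$ whose further renormalizations converge exponentially to $\psi_z$. It depends continuously on $z$ in the $C^1$ sense.

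At $z=1$, the curve $B\mapsto\psi_{n_0}$ meets $W_1$ at $B=1$. By (17), $\partial_B\psi_n$ equals $-2^nY$ plus a function of $X$ at that point. Vectors tangent to $W_1$ are contracted, so the intersection is transversal. It therefore persists at some $B_c(z)$. Inequality (18) keeps the nearby orbit positive on $EQ$, and regularity gives $\psi_n\le1$. Hence every step is renormalizable.

We have $y_{2^n}=\prod_{i<n}(-\mu_i)$, and $\mu_i\to-1/\alpha_2$ exponentially. This gives the orbital scaling. Exponential convergence of the linearizations and transversality also imply that $\delta_2^{-n}\partial_B\psi_n$ tends to a nonzero multiple of the unstable eigenvector.

At $z=1$ the limiting planar map has a nondegenerate fixed point in $(0,1)^2$, given by $x=G(x^2)$ and $y=[1-c_*(x^2)]/2$. It persists for nearby maps and yields the orbits of period $2^n$. Their response multiplier is the analytic functional $zy^{z-1}\partial_Y\psi$, evaluated on the $n$th renormalization. At $z=1$ its derivative along $u_*$ equals one, so this derivative is nonzero for nearby $z$. Equation (7) follows. ∎

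### B. Partition-Sum Method

We prove Theorem 2 by iterating (11) and (12). For a composition $\omega$ of $n$ maps, each equal to $E$ or $O$, put
$$D_j(\omega,X)=|\partial_j\omega_j(X)| .$$
The maps are triangular, so $D_j$ is a product of factors $e_j$ and $o_j$. All sums below run over the $2^n$ compositions.

**Proof of (a).** Iterating (11) at the fixed point gives
$$k_j=\sum_\omega\frac{D_{j-1}}{D_j}\,k_j\circ\omega .$$
Since $k_j$ is positive and continuous on $Q$,
$$\sum_\omega D_{j-1}/D_j\le K,\qquad j=2,\dots,N. \tag{20}$$

The last term of (12) is bounded below by a positive constant. Hence $\sigma$ is bounded away from zero, and for some $\theta<1$,
$$e_N^2\,\sigma\circ E+o_N^2\,\sigma\circ O\le\theta\sigma .$$
Iteration gives
$$\sum_\omega D_N^2\le K\theta^n . \tag{21}$$

Put $p=1/(N-\frac12)$, so that $(N-1)p+p/2=1$. We factor
$$D_1=\Big(\prod_{j=2}^N\frac{D_{j-1}}{D_j}\Big)\,(D_N^2)^{1/2}$$
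and apply Hölder's inequality. Uniformly on $Q$,
$$\sum_\omega D_1^p\le\prod_{j=2}^N\Big(\sum_\omega\frac{D_{j-1}}{D_j}\Big)^p\Big(\sum_\omega D_N^2\Big)^{p/2}\le K\theta^{np/2}. \tag{22}$$

In particular, $D_1$ decays exponentially and uniformly. The maps $E_1$ and $O_1$ are $C^2$ with nonvanishing derivatives, so their compositions have bounded distortion. The intervals $I_\omega=\omega_1([0,1])$ therefore satisfy $\sum_\omega|I_\omega|^p\le K\theta^{np/2}$. Since $|I_\omega|\ge K^{-n}$, the sum still tends to zero when $p$ is replaced by a slightly smaller exponent.

Along the critical orbit of the first subsystem, the points $X_t=|x_t|^{z_1}$ obey
$$X_{2t}=E_1X_t,\qquad X_{2t+1}=O_1(X_t).$$
So the intervals $I_\omega$ cover the closure of this orbit. The change of variable $x\mapsto|x|^{z_1}$ preserves Hausdorff dimension. Hence $d<p$, which is (8). ∎

**Proof of (b).** Now each factor of $\omega$ is taken from the corresponding renormalization step. The initial coupling ratios are the positive constants $C_j/A_j$. By (11) and the Cauchy–Schwarz inequality,
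$$\big(k_2^{(n)}k_3^{(n)}\big)^{1/2}\ge K^{-1}\sum_\omega D_1^{1/2}D_3^{-1/2}.$$
For fixed $X_1$ and $X_2$, the function $\omega_3$ maps $[0,1]$ monotonically into itself. Thus $\int_0^1D_3\,dX_3\le1$, and Jensen's inequality gives $\int_0^1D_3^{-1/2}dX_3\ge1$. Since $D_1$ does not depend on $X_3$,
$$\max_Q\big(k_2^{(n)}k_3^{(n)}\big)^{1/2}\ge K^{-1}\sum_\omega D_1^{1/2}. \tag{23}$$

For the maps $E$ and $O$ of $G$, there is a length $q$ such that the sum of $D_1^{1/2}$ over compositions of length $q$ exceeds $2$ throughout $[0,1]$. Otherwise bounded distortion would bound $\sum_\omega|I_\omega|^{1/2}$ for all lengths. That would give $d\le1/2$, contrary to (F3).

By (F2), the same inequality holds for every sufficiently late block of $q$ renormalization steps. The right side of (23) is therefore at least $K^{-1}2^{n/q}$. ∎

Equation (11) also explains the truncated solution of Ref. [9]. At a fixed point $X^*$ of $O$, Eq. (10) gives $o_j=\lambda_j$. Any bicritical fixed point of two quadratic maps thus satisfies the exact relation
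$$1=\rho+\rho^2\,\frac{k_2(EX^*)}{k_2(X^*)},\qquad \rho=\frac{\alpha_2}{\alpha_1}.$$
Treating $k_2$ as constant gives $\rho=(\sqrt5-1)/2$, which is the ratio of the two analytic scaling factors found there.

### C. Truncation Method with Error Bounds

We prove Theorem 3 by adding one subsystem at a time. Put $z=1+\epsilon$ and $\bar\mu=2^{-(1+\eta)/2}$. All constants in this subsection depend only on $\eta$, and not on $\epsilon$ or the length of the chain.

Let $\Delta$ and $\Delta'$ be the complex discs with center $1/2$ and radii $0.51$ and $0.5098$. Let $Q'$ be the real part of the closure of $\Delta'^{\,j}$. We work in the space $H_j$ of bounded holomorphic functions on $\Delta^j$ that vanish at $0$, with the supremum norm. Column vectors carry the maximum norm and row vectors the $\ell^1$ norm. With these choices, Cauchy estimates do not depend on $j$.

**The induction hypothesis.** Suppose a fixed point of length $j-1$ has been constructed. Write it as $\mathbf 1-\Gamma\hat X+h(\hat X)$, where $\hat X=(X_1,\dots,X_{j-1})$ and $h$ vanishes to second order at $0$. We assume the following for $i<j$.

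* All partial derivatives of $\Psi_i$ are nonpositive on $Q'$. In particular, $\Gamma$ has nonnegative entries.
* $\sum_{m<i}\Gamma_{im}\le1.001\lambda_i$.
* $|\lambda_1/\tau-1|\le0.001$, and $|\lambda_i/\lambda_{i-1}-2|\le0.001$ for $i\ge2$.
* The number $\kappa=\max_{i<j}(\|h_i\|+|\Gamma_{ii}-1|)$ is below a small constant.

Put $\mu_0=2\lambda_{j-1}$ and assume $\mu_0\le\bar\mu$. For $j=1$, put $\mu_0=\tau$ and $\kappa=0$, and omit all terms involving $\hat X$. Define
$$\beta=\frac{\epsilon\log(1/\mu_0)}{\mu_0},\qquad \varrho=\frac{\epsilon}{\mu_0}+\tau+\kappa .$$
Then $\beta\mu_0\le\tau$. Also $\beta=1$ for $j=1$, and $\beta\le0.55$ for $j\ge2$.

**The truncated solution.** Let $\Gamma_0$ be $\Gamma$ with its diagonal replaced by ones, let $\hat\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_{j-1})$, and put
$$M=\mu_0^{-1}(I+\Gamma_0)\hat\Lambda=\begin{pmatrix}M'&0\\ v&1\end{pmatrix}.$$
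The $i$th row of $\Gamma_0\hat\Lambda$ has sum at most $\lambda_i(1+0.501\lambda_i)$. Hence $\|M'\|\le0.55$ and $\|v\|\le0.1$.

Let $\gamma$ be the multiple of the row vector $(v(I-M')^{-1},1)$ with $\gamma\mathbf 1=1-\beta$. Then
$$\gamma M=\gamma,\qquad \gamma\ge0,\qquad \gamma_{j-1}\ge1/3 .$$
Define
$$\Lambda_0=\mathrm{diag}(\hat\Lambda,\mu_0),\qquad P=\begin{pmatrix}\Gamma_0&0\\ \mu_0\gamma&1\end{pmatrix}\Lambda_0 .$$
Since $\mu_0<2^{-1/2}$,
$$\|\Gamma_0\hat\Lambda\|\le0.6\mu_0,\qquad \|P-\Lambda_0\|\le\tfrac12\mu_0^2,\qquad \|P\|\le\mu_0+\tfrac12\mu_0^2<0.96 . \tag{24}$$

The entries of $P$ are nonnegative. So for $X\in\Delta^j$, each component of $\mathbf 1-PX$ lies within $0.5096$ of $1/2$ and has real part above $0.03$. Each component of $\Lambda_0X$ also lies within $0.5096$ of $1/2$.

Write $Y=X_j$, and write the new response as
$$\psi=1-Y+\mu_0\varphi,\qquad \varphi\in H_j .$$
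Its scale is $\mu=\mu_0s$, where $s=-\varphi(\mathbf 1)$. Our approximate solution is
$$\varphi_0=-\beta Y-\gamma\hat X,$$
for which $s=1$.

**The error of the truncation.** With $\chi=\psi\circ E$, substitution in (4) gives the exact transformation
$$T\varphi=\frac{1-\mu^\epsilon}{\mu_0}\,Y+\frac{\varphi\circ E+\varphi(\mathbf 1)-\varphi\circ O}{s\mu_0}+\frac{\chi^z-\chi}{s\mu_0^2}. \tag{25}$$
By the margins just noted, $T$ is holomorphic on a complex ball of fixed radius about $\varphi_0$. On this ball, $E$ and $O$ map $\Delta^j$ into $\Delta'^{\,j}$.

Let $T_0$ be obtained from (25) by the following changes. Replace the first term by $\beta Y$ and drop the last. Replace $E$ by $\Lambda=\mathrm{diag}(\hat\Lambda,\mu)$, and replace $O$ by
$$O^0(X)=\big(\mathbf 1-\Gamma_0\hat\Lambda\hat X,\ \psi(\Lambda X)\big).$$
On the ball we have
$$\frac{1-\mu^\epsilon}{\mu_0}=\beta+O\Big(\frac{\epsilon}{\mu_0}+\tau\Big),\qquad \chi^z-\chi=O(\epsilon\mu_0),$$
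$$\|E-\Lambda\|\le K\tau\mu_0,\qquad \|O-O^0\|\le K(\tau+\kappa)\mu_0 .$$
These follow from $\lambda_i^\epsilon=1+O(\tau)$, $|h_i\circ E|\le K\kappa\mu_0$ and $|\Psi_i\circ E-1|\le K\mu_0$. Cauchy estimates now give $\|T-T_0\|\le K\varrho$. They also give $\|T_0\|\le K$, because $\Lambda X$ and $O^0(X)-\mathbf 1$ are of order $\mu_0$.

Direct substitution, using $\gamma M=\gamma$ and $\beta\mu_0\le\tau$, shows that
$$T_0\varphi_0=\varphi_0+O(\tau),\qquad DT_0(\varphi_0)=\mathcal A+O(\tau),$$
where
$$\mathcal Au=\mu_0^{-1}\big[\,u(\Lambda_0X)+u(\mathbf 1)-u(\mathbf 1-PX)\,\big]-u(\mathbf 1)\,\gamma\hat X . \tag{26}$$
To obtain the last term, note that $\dot s=-u(\mathbf 1)$. Up to $O(\tau)$, varying $\mu$ contributes $-2\beta Y\dot s$, and varying $1/s$ contributes $(2\beta Y+\gamma\hat X)\dot s$.

On a ball of half the radius, Cauchy estimates in $\varphi$ therefore give
$$\|T\varphi_0-\varphi_0\|\le K\varrho,\qquad \|DT(\varphi)-\mathcal A\|\le K\big(\varrho+\|\varphi-\varphi_0\|\big). \tag{27}$$

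**The spectrum of $\mathcal A$.** The operator $\mathcal A$ is uniformly bounded and preserves the nested subspaces
$$\mathbb C\,\gamma\hat X\ \subset\ \{\text{linear in }\hat X\}\ \subset\ \{\text{linear}\}\ \subset\ \{\text{degree}\le2\}\ \subset\ H_j .$$
They have uniformly bounded projections, by Cauchy estimates and $\gamma_{j-1}\ge1/3$. The five diagonal blocks are as follows.

1. On $\gamma\hat X$, $\mathcal A$ is multiplication by $1-\gamma\mathbf 1=\beta\le0.55$.
2. On the next quotient it acts as $M'$, of norm at most $0.55$.
3. On the coefficient of $Y$ it is multiplication by $2$.
4. A quadratic form $q$ is sent to $\mu_0^{-1}(q\circ\Lambda_0-q\circ P)$. In the norm of symmetric bilinear forms, (24) bounds this map by
$$\mu_0^{-1}\|P-\Lambda_0\|\,(\|P\|+\|\Lambda_0\|)\le\mu_0^2(1+\mu_0/4)<0.6 .$$
5. Modulo polynomials of degree at most two, $\mathcal A^nu$ is $\mu_0^{-n}$ times a signed sum of $2^n$ terms $u\circ\omega$. Each $\omega$ is affine and maps $\Delta^j$ into $\Delta'^{\,j}$. By triangularity and (24), its linear part has norm at most $\mu_0^n(1+\sum_{i\ge0}0.6^i)$. Hence
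$$\|D^3\mathcal A^nu\|\le K(2\mu_0^2)^n\|u\|\le K\,2^{-\eta n}\|u\| .$$
By Taylor's formula, the $n$th power of this block obeys the same bound.

The last block is where the threshold $2\mu_0^2<1$ enters.

It follows that, for some $\theta<1$, the resolvent $(\zeta-\mathcal A)^{-1}$ is bounded by $K(1+|\zeta-2|^{-1})$ for $|\zeta|\ge\theta$. By (27), the map
$$\varphi\mapsto\varphi+(I-\mathcal A)^{-1}(T\varphi-\varphi)$$
is a contraction of a small ball about $\varphi_0$. It gives a real fixed point of $T$ with
$$\|\varphi-\varphi_0\|\le K\varrho . \tag{28}$$
At this point, $DT$ has one simple eigenvalue $\delta_j=2+O(\varrho)$. The rest of its spectrum lies in $|\zeta|<\theta$.

**Regularity.** Put $v_i=-\partial_i\psi$. By (28), on $Q'$,
$$v_j=1+O(\varrho)>0,\qquad v_{j-1}=\mu_0[\gamma_{j-1}+O(\varrho)]>0 .$$
For $i\le j-2$ we use descending induction on $i$ in the differentiated fixed-point equation
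$$\lambda_jv_i=\sum_{m=i}^j(v_m\circ O)(-\partial_iO_m).$$
The terms with $i<m<j$ are nonnegative. The other two are positive multiples of $v_i\circ O$ and $v_i\circ E$. After division by $\lambda_j$, their coefficients sum to $2(\lambda_i/\lambda_j)[1+O(\varrho)]<1$.

The cube $Q'$ is invariant under $E$ and $O$, so evaluation at a minimum of $v_i$ shows that $v_i\ge0$. In particular $\psi\le1$ on $Q$, and the extended chain is renormalizable. Finally, $e_j^2+o_j^2=2\mu_0^2[1+O(\varrho)]<1$. By (13), the chain is regular.

**Closing the induction.** Let $\kappa_j$ be the value of $\kappa$ after adding the $j$th subsystem. Equation (28) gives
$$\lambda_j=\mu_0[1+O(\varrho)],\qquad \sum_{m<j}\Gamma_{jm}\le\lambda_j[1+O(\varrho)],$$
$$\kappa_j\le\max\{\kappa_{j-1},\ K\tau+K\mu_0\kappa_{j-1}\}.$$
The successive values of $\mu_0$ grow geometrically and remain below one. The product $\prod(1+K\mu_0)$ over all steps is therefore bounded, and the last inequality gives $\kappa_j\le K\tau\prod(1+K\mu_0)=O(\tau)$.

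Hence $\varrho=O(\epsilon/\mu_0+\tau)=O(1/L)$, and all hypotheses are reproduced for small $\epsilon$. There are $O(L)$ steps, so the sum of the errors $\varrho$ is $O(\epsilon/\tau+L\tau)=O(1/L)$. This proves (9) for as long as $\mu_0\le\bar\mu$. The linearization for the whole chain is block triangular, and each diagonal block has exactly one relevant eigenvalue.

It remains to express the length in terms of $d$. The maps $E_1$ and $O_1$ have disjoint images, and their derivatives have modulus $\tau[1+O(1/L)]$. Their limit set is the attractor in the coordinate $X_1$, so
$$1/d=\log_2(1/\tau)+O(1/L).$$
If $j\le1/d+1/2-\eta$, then at the $j$th step
$$\mu_0=2^{j-1}\tau\,[1+O(1/L)]\le2^{-1/2-\eta}[1+O(1/L)]<\bar\mu .$$
The induction therefore reaches every such $j$. ∎

## IV. SUMMARY

For a quadratic drive and a response of order close to one, we have proved that a bicritical fixed point exists and has exactly two relevant eigenvalues. It attracts the model (2) at a bicritical point, with the orbital and parameter scaling predicted by the RG picture.

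We have also shown that this behavior cannot be repeated indefinitely along a chain. The length of a regular fixed point is less than $1/d+1/2$, and this bound is asymptotically attained as the order tends to one. With a quadratic drive, a third subsystem cannot become critical in this sense, because the renormalized couplings diverge.

The obstruction concerns the in-phase doubling (4) and couplings of the sign used in (3). The existence theorems give no explicit value of $z_0$ or of the admissible $\epsilon$. In particular, they do not reach $z=2$ in (2). That case is allowed by (8), but the existence of its fixed point still rests on the numerical evidence of Refs. [7,9].
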